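\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\ts}{\vspace{\baselineskip}\noindent{\bf Proof.}$\;\;$}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cEnd}{{\mathcal End}}
\newcommand{\tX}{{\tilde{X}}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\rat}{\dashrightarrow}

\begin{document}
\title[Rational maps between K3 surfaces]{Rigid Azumaya algebras and rational maps between K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an inequality for the classes of the exceptional curves of an arbitrary dominant rational map between K3 surfaces. It is obtained by pulling back rigid Azumaya algebras, and it is sharp. As an application we consider simply ramified maps whose branch curves are immersed and lie in one linear system. Such a map kills the two-torsion of the Brauer group, and if the Picard number is at most ten its degree is a multiple of four. We end with examples coming from Nikulin involutions and from elliptic fibrations.
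\end{abstract}

\maketitle

The quotient by a Nikulin involution gives a rational map $X\rat Y$ of degree two between K3 surfaces. It is branched along eight rational curves. Van Geemen and Sarti \cite{vGS} determined the maps it induces on cohomology and classified the algebraic K3 surfaces of the smallest Picard number, which is nine, having such an involution. They also pointed out that the graph of the quotient map gives a case of the Hodge conjecture. A proof of that conjecture for all products of K3 surfaces has recently been announced in \cite{O}.

Much less is known about rational maps of higher degree; see \cite{Ni}, \cite{Ma}, \cite{BSV} for the lattice theory. The main conjecture, studied by Dedieu \cite{De}, says that a very general projective K3 surface has no rational self-map of degree greater than one. Proofs have been proposed in \cite{Ch2} and \cite{KK}, but the question is still posed in \cite[Problem 8]{JS}. Those two papers concern very general surfaces, and we do not use them. Dedieu found numerical restrictions on a self-map. In particular, if a map of degree $d$ is resolved by blowing up distinct points, then there are at most $8(d-1)$ of them.

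We do not prove the conjecture. We give a new obstruction, which applies to all projective K3 surfaces and in all degrees. Let $f:X\rat Y$ be resolved by $p$ blow-ups, and let $N_1,\ldots,N_p\in NS(Y)$ be the images of the exceptional classes. We write $f^*$ for the induced map on cohomology. The two main results are the following.

\bigskip

{\bf Theorem \ref{inequality}}.
Let $f:X\rat Y$ be a dominant rational map of degree $d$ between K3 surfaces. Let $r\geq2$ and let $c\in H^2(Y,\ZZ)$ satisfy $c^2\equiv-2\bmod 2r$. Assume that the Brauer class of $f^*c/r$ on $X$ has order $r$. If $k_i\in\{0,\ldots,r-1\}$ is the residue of $c\cdot N_i$ modulo $r$, then
$$
\sum_{i=1}^p k_i(r-k_i)\;\leq\;2(d-1)(r^2-1).
$$

\bigskip

For $r=2$ this says that at most $6(d-1)$ of the numbers $c\cdot N_i$ are odd, which should be compared with Dedieu's $8(d-1)$. The gap between the two bounds has geometric consequences. We call $f$ {\it simply ramified} if all its ramification indices are at most two, and we call a curve {\it immersed} if all its local branches are smooth.

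\bigskip

{\bf Theorem \ref{one class}}.
Let $f:X\rat Y$ be a simply ramified map of degree $d>1$ between K3 surfaces. Assume that the components of its branch curve are immersed and linearly equivalent to each other. Then $f^*$ is zero on $Br(Y)[2]$. If the Picard number is at most ten, then $d$ is divisible by four.

\bigskip

Thus a general polarized K3 surface $(Y,L)$ has no simply ramified K3 cover of odd degree $d>1$ which is branched only along curves in $|L|$ (Corollary \ref{general}). The theorem does not exclude maps of degree divisible by four. Nor does it cover higher ramification indices, branch curves with cusps, or branch curves in several classes.

The proof of Theorem \ref{inequality} compares second Chern classes of Azumaya algebras. The lower bound for $c_2$ which we use goes back to Mukai \cite{Mu} and, for algebras, to Artin and de Jong \cite{AdJ}. Algebras which attain it exist by a theorem of Yoshioka \cite{Y}, and those of degree two also appear in \cite{vGK}. We pull such an algebra back to a blow-up of $X$ and then descend it to $X$ with elementary transformations, a technique familiar from vector bundles on blow-ups (cf.\ \cite{FM}). Working with algebras has two advantages over working with bundles: the class $c$ need not be algebraic, and the Brauer class forces the result to be simple.

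In the first section we collect the basic facts on rational maps. The second section contains the proof of the inequality and the third its applications. In the last section we show that the inequality is sharp, and that Theorem \ref{one class} fails for branch curves with cusps. We also explain how the inequality detects the lattice $E_8(-2)$ of a Nikulin involution.

\section{General results on rational maps}\label{maps}

\subsection{Resolving the map}\label{diagram}
All surfaces are complex and projective. Let $f:X\rat Y$ be a dominant rational map of degree $d$ between K3 surfaces. We choose a sequence of blow-ups of points
$$
\beta:\;\tX=X_p\lra X_{p-1}\lra\ldots\lra X_0=X
$$
such that $\pi:=f\circ\beta$ is a morphism. Let $E_i$ be the total transform in $\tX$ of the exceptional curve of $X_i\rightarrow X_{i-1}$. There is an orthogonal decomposition
$$
H^2(\tX,\ZZ)=\beta^*H^2(X,\ZZ)\oplus\ZZ E_1\oplus\ldots\oplus\ZZ E_p,\qquad E_i^2=-1.
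$$
We put
$$
N_i:=\pi_*E_i\in NS(Y),\qquad f^*:=\beta_*\pi^*,\qquad f_*:=\pi_*\beta^*.
$$
The maps $f^*$ and $f_*$ are adjoint, they preserve algebraic classes, and
\begin{equation}\label{pullback}
\pi^*c=\beta^*f^*c-\sum_{i=1}^p(c\cdot N_i)E_i\qquad(c\in H^2(Y,\ZZ)).
\end{equation}

\subsection{Transcendental lattices}\label{transcendental}
On $T_Y=NS(Y)^\perp$ the map $f^*$ multiplies the intersection form by $d$. The rational Hodge structure $T_{X,\QQ}$ is irreducible, so $f^*:T_{Y,\QQ}\rightarrow T_{X,\QQ}$ is an isomorphism. In particular $X$ and $Y$ have the same Picard number $\rho$. As $f_*f^*=d$ on $T_Y$, we also get
$$
f_*x\cdot f_*y=d\,(x\cdot y)\qquad(x,y\in T_X).
$$

\subsection{Brauer classes}\label{brauer}
For a K3 surface $S$ the Kummer sequence gives
$$
Br(S)\cong\bigl(H^2(S,\ZZ)/NS(S)\bigr)\otimes\QQ/\ZZ.
$$
The Brauer class of $c/r$ has order $r$ if and only if $c\notin NS(S)+\ell H^2(S,\ZZ)$ for every prime $\ell$ dividing $r$. The map $f^*$ induces a homomorphism $Br(Y)\rightarrow Br(X)$. By (\ref{pullback}) we have $f_*f^*c\equiv dc$ modulo $NS(Y)$, so this homomorphism is injective on the elements of order prime to $d$.

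\subsection{Simply ramified maps}
Let $Z$ be the normalization of $Y$ in the function field of $X$. The ramification indices and the branch curve of $f$ are by definition those of the finite map $Z\rightarrow Y$. So $f$ is simply ramified if every curve on $Z$ has index one or two. Several curves of index two may lie over the same curve in $Y$.

The next proposition makes Dedieu's bound $p\leq 8(d-1)$ precise.

\subsection{Proposition}\label{simple}
Let $f$ be simply ramified. Then $Z$ is the blow-up of $X$ in $p$ distinct points, so we may take $\tX=Z$, and the ramification curves are $E_1,\ldots,E_p$. Let $\kappa_i$ be the number of zeroes, with multiplicity, of the differential of $\pi_{|E_i}:E_i\rightarrow Y$, and let $\kappa=\sum\kappa_i$. Then
$$
3p+\kappa=24(d-1).
$$
If the curve $\pi(E_i)$ is immersed, then $E_i$ is its normalization. In that case $\kappa_i=0$ and $N_i$ is the class of $\pi(E_i)$.

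\ts
The pull-back of a non-zero holomorphic two form on $Y$ is a nowhere vanishing two form $\omega$ on $X$. It has order $e-1$ along a curve on $Z$ with ramification index $e$. Among the divisors over $X$, those along which $\omega$ has order zero are the curves on $X$. Those along which it has order one are the exceptional curves of the blow-ups of points of $X$. So each curve on $Z$ is of one of these two types.

Conversely, $f$ is \'etale where it is defined, because $\omega$ has no zeroes. Hence $f$ contracts no curve, and every curve on $X$ appears on $Z$. Thus $Z$ is isomorphic in codimension one to the blow-up of $X$ in finitely many distinct points. Both are normal projective surfaces, so they are isomorphic.

The determinant of $d\pi:T_{\tX}\rightarrow\pi^*T_Y$ (here $T$ denotes the tangent bundle) has a simple zero along the smooth curve $\sum E_i$. The cokernel of $d\pi$ is therefore a line bundle on this curve. Along $E_i$ the image of $d\pi$ is the saturation of $T_{E_i}$ in $\pi^*T_Y$, which has degree $2+\kappa_i$. So the cokernel has degree $-2-\kappa_i$ on $E_i$. A line bundle of degree $m$ on a $(-1)$-curve has $ch_2=m+1/2$. As $K_{\tX}^2=-p$ and $c_2(\tX)=24+p$, comparing $ch_2$ gives
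$$
-24d=\Bigl(-24-\frac{3p}{2}\Bigr)+\sum_{i=1}^p\Bigl(-\frac32-\kappa_i\Bigr),
$$
which is the formula.

Finally, assume that $\pi(E_i)$ is immersed, and let $n$ be the degree of $E_i$ over its normalization $\PP^1$. The conormal bundle of the immersion $\PP^1\rightarrow Y$ has degree two, so its pull-back to $E_i$ has degree $2n$. Near any point of $E_i$, the curve $E_i$ maps into one smooth branch, with local equation $w=0$ say. The function $w\circ\pi$ vanishes to order exactly two along $E_i$. So $w\mapsto w\circ\pi$ defines a non-zero map from the pulled back conormal bundle to $\cO_{E_i}(-2E_i)$, which has degree two. Hence $n=1$.
\qed

\section{Azumaya algebras and the main inequality}\label{algebras}

\subsection{Azumaya algebras}
An Azumaya algebra $\cA$ of degree $r$ on a smooth surface $S$ is a sheaf of algebras which is locally isomorphic to the algebra of $r\times r$ matrices over $\cO_S$. By GAGA we may work in the analytic topology. The associated $PGL(r)$-bundle has a topological invariant
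$$
w(\cA)\in H^2(S,\ZZ/r\ZZ),
$$
whose image in $Br(S)$ is, up to sign, the Brauer class of $\cA$. If $\cA$ is, as a $C^\infty$ bundle of algebras, the endomorphism algebra of a complex vector bundle $V$, then $w(\cA)=c_1(V)\bmod r$.

The trace form identifies $\cA$ with its dual, so Riemann-Roch gives
$$
\chi(\cA)=r^2\chi(\cO_S)-c_2(\cA).
$$

\subsection{Lemma}\label{lower bound}
Let $\cA$ be an Azumaya algebra of degree $r$ on a K3 surface $S$, whose Brauer class has order $r$. Then $c_2(\cA)\geq2r^2-2$.

\ts
The group $Br(S)$ injects into $Br(\CC(S))$. The order of a Brauer class divides its index, so the generic fiber of $\cA$ is a division algebra. Hence $H^0(S,\cA)$ is a finite dimensional $\CC$-algebra without zero divisors, and it must be $\CC$. By Serre duality also $h^2(\cA)=1$. Thus $2r^2-c_2(\cA)=\chi(\cA)\leq2$.
\qed

\subsection{Proposition}\label{existence}
Let $Y$ be a K3 surface and let $c\in H^2(Y,\ZZ)$ satisfy $c^2\equiv-2\bmod2r$. Assume that the Brauer class of $c/r$ has order $r$. Then there is an Azumaya algebra $\cA$ of degree $r$ on $Y$ with
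$$
w(\cA)=c\bmod r,\qquad c_2(\cA)=2r^2-2.
$$

\ts
We recall the twisted Mukai vector from \cite[section 1]{HS}. Let $B\in H^2(Y,\QQ)$ have Brauer class $\alpha$. After multiplying its transition functions by suitable scalar $C^\infty$ functions determined by $B$, an $\alpha$-twisted vector bundle $U$ becomes a $C^\infty$ vector bundle $U_B$. One puts $v^B(U)=ch(U_B)\sqrt{td_Y}$ and extends this additively to twisted coherent sheaves. Then $\chi(U,U)=-v^B(U)^2$, where $(r,c,s)^2=c^2-2rs$.

Yoshioka's theorem \cite[Theorem 3.16]{Y} says the following. Let $v=(r,c,s)$ be a primitive integral vector with $r>0$, $c-rB\in NS(Y)_\QQ$ and $v^2\geq-2$. Then $v=v^B(U)$ for a torsion free $\alpha$-twisted sheaf $U$, which is stable for a general polarization.

We apply this with $B=c/r$ and $s=(c^2+2)/2r$. Then $v^2=-2$, so $v$ is primitive. The double dual $U^{**}$ is locally free and has Mukai vector $(r,c,s+l)$, where $l$ is the length of $U^{**}/U$. The Azumaya algebra $\cA=\cEnd(U^{**})$ has $w(\cA)=c\bmod r$ and $\chi(\cA)=2+2rl$. By Lemma \ref{lower bound} we have $l=0$, so $c_2(\cA)=2r^2-2$.
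\qed

\subsection{Blowing down}
For an integer $n$ with residue $k\in\{0,\ldots,r-1\}$ modulo $r$ we put
$$
\phi(n):=k(r-k).
$$
For all $n$, including those with $k=r-1$, one has
\begin{equation}\label{phi}
\phi(n+1)-\phi(n)=r-2k-1.
\end{equation}

\subsection{Proposition}\label{blow down}
Let $\sigma:S'\rightarrow S$ be the blow-up of a point $x$ on a smooth surface, with exceptional curve $E$. Let $\cA'$ be an Azumaya algebra of degree $r$ on $S'$. Then the restriction of $\cA'$ to $S'-E$ extends to an Azumaya algebra $\cA$ on $S$. The class $w(\cA')-\sigma^*w(\cA)$ is a multiple of $E$, and
$$
c_2(\cA')\;\geq\;c_2(\cA)+\phi\bigl(w(\cA')\cdot E\bigr).
$$

\ts
Let $D$ be a small ball around $x$ and let $D'=\sigma^{-1}(D)$. The groups $H^2(D',\cO)$ and $H^3(D',\ZZ)$ vanish, hence so does $H^2(D',\cO^*)$. Therefore $\cA'_{|D'}=\cEnd(V_0)$ for a vector bundle $V_0$ of rank $r$ on $D'$. The reflexive sheaf $W=(\sigma_*V_0)^{**}$ on $D$ is locally free. We obtain $\cA$ by gluing $\cEnd(W)$ to $\cA'_{|S'-E}$. The classes $w(\cA')$ and $\sigma^*w(\cA)$ agree on $S'-E$, so they differ by a multiple of $E$.

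Let $V$ be any vector bundle on $D'$ which is identified with $V_0$ outside $E$. Gluing $\cEnd(V)$ to $\cA'_{|S'-E}$ gives an Azumaya algebra $\cA_V$ on $S'$. We define
$$
\delta(V):=c_2(\cA_V)-c_2(\cA)=\chi(\cA)-\chi(\cA_V),\qquad n(V):=\deg(V_{|E}).
$$
We must show that $\delta(V_0)\geq\phi(n(V_0))$. We need three facts about $\delta$.

First, $\sigma_*\cA_V\subset\cA$ by Hartogs' theorem, and the Leray spectral sequence gives
$$
\delta(V)={\rm length}(\cA/\sigma_*\cA_V)+{\rm length}(R^1\sigma_*\cA_V)\;\geq\;0.
$$

Second, assume that $V_{|E}\cong\cO_E(a)^r$. Then $V(aE)$ is trivial on $E$. As $H^1(E,\cO_E(m))=0$ for all $m>0$, a trivialization extends to all infinitesimal neighborhoods of $E$. By the theorem on formal functions $V(aE)$ is trivial near $E$. So $\cA_V=\sigma^*\cA$ and $\delta(V)=0$.

Third, let $V'$ be the kernel of a surjection $V\rightarrow\cO_E(a)$, and write $n=n(V)$. Then $V'$ is a vector bundle with determinant $(\det V)(-E)$, so $n(V')=n+1$. Let $\cH$ be the sheaf on $S'$ which is ${\mathcal Hom}(V',V)$ on $D'$ and $\cA'$ outside $E$. Since ${\mathcal Ext}^1(\cO_E(a),\cO)=\cO_E(-a-1)$, we have exact sequences
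$$
0\lra\cA_{V'}\lra\cH\lra(V')^*\otimes\cO_E(a)\lra0,
$$
$$
0\lra\cA_V\lra\cH\lra V\otimes\cO_E(-a-1)\lra0.
$$
The two quotients have Euler characteristics $r(a+1)-(n+1)$ and $n-ra$ respectively. Hence
\begin{equation}\label{delta}
\delta(V')-\delta(V)=2ra+r-2n-1.
\end{equation}

Now we define bundles $V_0\supset V_1\supset V_2\supset\ldots$ as follows. Let $a_j$ be the smallest degree in the splitting of $V_j$ on $E\cong\PP^1$, and let $V_{j+1}$ be the kernel of the projection of $V_j$ onto a summand $\cO_E(a_j)$. Let $q_j$ be the integer part of $n(V_j)/r$, so $a_j\leq q_j$. We put
$$
\epsilon_j:=\delta(V_j)-\phi(n(V_j)).
$$
From (\ref{phi}) and (\ref{delta}) we get
$$
\epsilon_{j+1}=\epsilon_j-2r(q_j-a_j).
$$
So the sequence of integers $\epsilon_j$ is non-increasing. By the first fact it is bounded below by $-r^2/4$. Thus $a_j=q_j$ for all large $j$.

As $n(V_j)=n(V_0)+j$, we can choose such a $j$ with $n(V_j)$ divisible by $r$. Then the smallest degree in the splitting of $V_j$ equals the average degree, so all the degrees are equal. By the second fact $\epsilon_j=0$. Therefore $\epsilon_0\geq0$.
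\qed

\subsection{Theorem}\label{inequality}
Let $f:X\rat Y$ be a dominant rational map of degree $d$ between K3 surfaces. Let $r\geq2$ and let $c\in H^2(Y,\ZZ)$ satisfy $c^2\equiv-2\bmod 2r$. Assume that the Brauer class of $f^*c/r$ on $X$ has order $r$. If $k_i\in\{0,\ldots,r-1\}$ is the residue of $c\cdot N_i$ modulo $r$, then
$$
\sum_{i=1}^p k_i(r-k_i)\;\leq\;2(d-1)(r^2-1).
$$

\ts
The Brauer class of $c/r$ on $Y$ has order $r$, because its image on $X$ does. Let $\cA$ be the algebra from Proposition \ref{existence} and let $\cA_p=\pi^*\cA$ on $X_p=\tX$. Then
$$
c_2(\cA_p)=d(2r^2-2),\qquad w(\cA_p)=\pi^*c\bmod r.
$$
Applying Proposition \ref{blow down} $p$ times, we get Azumaya algebras $\cA_i$ on $X_i$ for $i=p-1,\ldots,0$. The class $w(\cA_i)$ is the push-forward of $\pi^*c$ to $X_i$, taken modulo $r$. So its degree on the exceptional curve of $X_i\rightarrow X_{i-1}$ is $\pi^*c\cdot E_i=c\cdot N_i$ modulo $r$. Adding the $p$ inequalities we find
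$$
d(2r^2-2)\;\geq\;c_2(\cA_0)+\sum_{i=1}^pk_i(r-k_i).
$$
Finally $w(\cA_0)=f^*c\bmod r$, so the Brauer class of $\cA_0$ has order $r$. Lemma \ref{lower bound} gives $c_2(\cA_0)\geq2r^2-2$.
\qed

\subsection{Remark}
If $r$ is prime to $d$, then by section \ref{brauer} it suffices that $c/r$ has order $r$ in $Br(Y)$. The theorem is then a condition on $d$ and on the classes $N_i\in NS(Y)$ alone.

\section{Branch curves in one linear system}\label{applications}

\subsection{Choosing the class $c$}
The left hand side in Theorem \ref{inequality} is largest when $k_i=r/2$ for all $i$. If moreover $p=8(d-1)$, it equals $2(d-1)r^2$, and the inequality fails. The following lemma provides suitable classes $c$.

\subsection{Lemma}\label{choice}
Let $f:X\rat Y$ be a dominant rational map of degree $d$.
\begin{enumerate}
\item Assume that $f^*$ is not zero on $Br(Y)[2]$. Let $L\in NS(Y)$ be primitive and let $r\geq2$ be a power of two. Then there is a class $c$ which satisfies the hypotheses of Theorem \ref{inequality} and has $c\cdot L$ odd.
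\item If $f^*$ is zero on $Br(Y)[2]$ and $\rho\leq10$, then $d$ is divisible by four.
\end{enumerate}

\ts
(1) The space $H^2(Y,\ZZ/2\ZZ)$ has dimension $22$. It carries the quadratic form $q(x)=x^2/2$, whose bilinear form is the non-degenerate intersection form. We claim that it is spanned by
$$
\Sigma:=\{x\in H^2(Y,\ZZ/2\ZZ):\;x\cdot L=1,\;q(x)=1\}.
$$
Otherwise $\Sigma\subset u^\perp$ for some $u\neq0$. Then $q$ vanishes on the affine subspace defined by $x\cdot L=x\cdot u=1$. This subspace is non-empty, as $L\neq0$ modulo two, and it has dimension at least $20$. Its space of directions is then totally isotropic for the intersection form. But such a space has dimension at most $11$, which proves the claim.

By assumption $f^*$ does not map all of $H^2(Y,\ZZ/2\ZZ)$ into $NS(X)/2NS(X)$. So some element of $\Sigma$ is not mapped into it. Let $c_0\in H^2(Y,\ZZ)$ be a lift of this element.

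The K3 lattice is generated by isotropic vectors. Indeed, write it as $U\oplus M$ with $e_1,e_2$ the standard basis of the hyperbolic plane $U$, and take $e_1$, $e_2$ and the vectors $m+e_1-(m^2/2)e_2$ with $m\in M$. So there is a $y$ with $y^2=0$ and $c_0\cdot y$ odd. For $c=c_0+2ty$ we have
$$
c^2/2=c_0^2/2+2t\,(c_0\cdot y).
$$
As $c_0^2/2$ is odd, we can choose $t\in\ZZ$ with $c^2/2\equiv-1\bmod r$. Since $c\equiv c_0\bmod2$, the number $c\cdot L$ is odd and $f^*c\notin NS(X)+2H^2(X,\ZZ)$. By section \ref{brauer} the Brauer class of $f^*c/r$ has order $r$.

(2) Now $f^*H^2(Y,\ZZ)\subset NS(X)+2H^2(X,\ZZ)$. For $x\in T_X$ the number $f_*x\cdot c=x\cdot f^*c$ is even for every $c$, so $f_*x$ is divisible by two. By section \ref{transcendental}, $d\,(x\cdot y)$ is then divisible by four for all $x,y\in T_X$.

If $d$ is not divisible by four, all the products $x\cdot y$ are even. The discriminant group of $T_X$ then needs $22-\rho$ generators. It is isomorphic to the discriminant group of $NS(X)$, which is generated by $\rho$ elements. Hence $\rho\geq11$.
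\qed

\subsection{Proposition}\label{cusps}
Let $f:X\rat Y$ be simply ramified, with $p$ and $\kappa$ as in Proposition \ref{simple}, and assume that $f^*$ is not zero on $Br(Y)[2]$. Assume that there are a primitive class $L\in NS(Y)$ and an integer $s\geq0$ such that
$$
N_i\equiv2^sL\;\bmod 2^{s+1}NS(Y)\qquad(i=1,\ldots,p).
$$
Then
$$
(4^{s+1}-1)\,\kappa\;\geq\;3p.
$$
In particular $\kappa\geq p$ if $s=0$.

\ts
Let $r=2^{s+1}$ and take $c$ as in Lemma \ref{choice}. Then $k_i=r/2$ for all $i$. Theorem \ref{inequality} and Proposition \ref{simple} give
$$
\frac{pr^2}{4}\;\leq\;2(d-1)(r^2-1)=\frac{(3p+\kappa)(r^2-1)}{12},
$$
that is, $3p\leq(r^2-1)\kappa$.
\qed

\subsection{Theorem}\label{one class}
Let $f:X\rat Y$ be a simply ramified map of degree $d>1$ between K3 surfaces. Assume that the components of its branch curve are immersed and linearly equivalent to each other. Then $f^*$ is zero on $Br(Y)[2]$. If the Picard number is at most ten, then $d$ is divisible by four.

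\ts
By Proposition \ref{simple} we have $\kappa=0$ and $p=8(d-1)>0$, and all $N_i$ are equal to one non-zero class. Write this class as $2^smL$ with $m$ odd and $L$ primitive. If $f^*$ were not zero on $Br(Y)[2]$, then Proposition \ref{cusps} would give $\kappa>0$. The last statement follows from Lemma \ref{choice}.
\qed

\subsection{Corollary}\label{general}
Let $(Y,L)$ be a general primitively polarized K3 surface of genus $g\geq2$ with $NS(Y)=\ZZ L$. Let $f:X\rat Y$ be a simply ramified map from a K3 surface, whose degree is greater than one and not divisible by four. Then some component of the branch curve of $f$ does not lie in $|L|$.

\ts
The components of the branch curve are rational by Proposition \ref{simple}. By Chen's theorem \cite{Ch1}, all rational curves in the primitive class of a general K3 surface are nodal, hence immersed. So Theorem \ref{one class} applies.
\qed

\subsection{Corollary}\label{self maps}
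Let $X$ be any K3 surface with $NS(X)=\ZZ L$, with $L$ ample. Let $f:X\rat X$ be a simply ramified self-map of odd degree $d$ with immersed branch curve. Write $N_i=b_iL$ and $f^*L=lL$. Then at least a quarter of the $8(d-1)$ integers $b_i$ are even, and
$$
l^2\;\geq\;d+14(d-1)L^2.
$$

\ts
Take $r=2$ and $c$ as in Lemma \ref{choice}. By Theorem \ref{inequality} at most $6(d-1)$ of the $b_i$ are odd. As all $b_i$ are positive, we get $\sum b_i^2\geq6(d-1)+4\cdot2(d-1)$. Taking the self-intersection of (\ref{pullback}) for the class $L$ gives Dedieu's relation $l^2=d+L^2\sum b_i^2$.
\qed

\section{Examples}\label{examples}

\subsection{Nikulin involutions}
Let $f:X\rat Y$ be the quotient by a Nikulin involution. Then $d=2$ and $N_1,\ldots,N_8$ are disjoint $(-2)$-curves. The class $\hat N=(N_1+\ldots+N_8)/2$ is integral and $\hat N^2=-4$.

By \cite[section 1]{vGS}, one can identify $H^2(X,\ZZ)$ with $U^3\oplus E_8(-1)^2$ so that the involution permutes the last two summands. Moreover there is a sublattice $E_8(-1)\subset H^2(Y,\ZZ)$, perpendicular to the $N_i$, on which $f^*x=(0,x,x)$.

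Let $x$ be a root of this sublattice and let $c=\hat N+x$. Then $c^2=-6$ and all eight numbers $c\cdot N_i$ are odd. As $8>6$, the conclusion of Theorem \ref{inequality} fails for $r=2$. So $f^*c=(0,x,x)$ must be algebraic modulo two. Indeed it is congruent to $(0,x,-x)$, which lies in the anti-invariant lattice $E_8(-2)\subset NS(X)$. Since the roots generate $E_8(-1)$, the theorem detects the whole of $E_8(-2)$ modulo two. The example also shows that the hypothesis on the Brauer class cannot be dropped.

\subsection{Multiplication by two}
Let $X\rightarrow\PP^1$ be an elliptic K3 surface with a section and with $24$ nodal fibers. Let $f$ be multiplication by two on the fibers, so $d=4$. This map is \'etale over the smooth fibers.

The smooth locus $\CC^*$ of a nodal fiber maps to itself with degree two. Every unramified curve on $Z$ appears on $X$, so the other two sheets over this fiber form one curve with ramification index two. Thus $f$ is simply ramified with $p=24$ and $\kappa=0$, and all components of the branch curve are fibers. So maps as in Theorem \ref{one class} exist in degree four.

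\subsection{A map of degree three}
Let $X$ be the elliptic K3 surface
$$
X:\qquad y^2=x^3+b(t),
$$
where $b$ has degree twelve and simple zeroes. For very general $b$ the Picard number is two (cf.\ \cite{AS}). The fibers have complex multiplication by a primitive cube root of unity $\zeta$. Let $f$ be multiplication by $1-\zeta$, so $d=3$.

There are twelve cuspidal fibers, and $f$ is bijective on the smooth locus $\CC$ of each of them. As before, the other two sheets form one curve with ramification index two, which maps birationally onto the cuspidal fiber. So $f$ is simply ramified, each $N_i$ is the class of a fiber, and
$$
p=\kappa=12.
$$
This agrees with $3p+\kappa=24(d-1)$.

By Lemma \ref{choice} there is a class $c$ as in Theorem \ref{inequality}, for $r=2$, which has odd degree on the fibers. Both sides of the inequality are then equal to $12$. So Theorem \ref{inequality} is sharp, and so is the bound $\kappa\geq p$ in Proposition \ref{cusps}. The example also shows that in Theorem \ref{one class} the branch curves must be assumed to be immersed.

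\end{document}
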